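\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Traces of rank-one Drinfeld modules]{The Dummit--Hayes Trace and the Zeta Function Modulo $p$ over Curves of Any Genus}
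\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1994 Dummit and Hayes tabulated the sign-normalized rank-one Drinfeld modules $\rho_x=x+\gamma\tau+\tau^2$ on elliptic curves over small finite fields, and made a conjecture about the trace of $\gamma$ in even characteristic. We determine this trace for every elliptic curve over every finite field. For even $q$ it is $(x^q+x)^{q/2}$ if the curve is supersingular, and a product of $q/2$ distinct polynomials $x^q+x+\alpha$ if the curve is ordinary. This follows from a trace formula that holds on every curve with a rational point at infinity. The formula expresses the traces of the first $q-1$ logarithmic coefficients of the shtuka function through the numerator of the zeta function modulo $p$. Its proof identifies the polar part of each conjugate of these coefficients as a single monomial.
\end{abstract}

\maketitle

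\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and aim}

Let $X$ be a curve of genus $g$ over the field $\Fq$ of characteristic $p$. Curves are always smooth, projective and geometrically connected. Fix a rational point $\infty\in X(\Fq)$. Let $K$ be the function field of $X$, and let $A\subset K$ be the ring of functions with no pole outside $\infty$. Choose a uniformizer $t$ at $\infty$ and put
\[
 \theta=1/t,\qquad \OO=\Fq[[t]],\qquad K_\infty=\Fq((t)).
\]
A nonzero element of $K_\infty$ has a degree and a leading coefficient as a series in $\theta$. It is \emph{monic} if that coefficient is $1$. The symbol $O(t)$ stands for an element of $t\OO$.

A rank-one Drinfeld $A$-module $\rho$, written $\rho_a=\sum_i\rho_{a,i}\tau^i$, is \emph{sign-normalized} if $\rho_{a,\deg a}=1$ for every monic $a\in A$. Hayes \cite{Hay79,Hay92} showed that there are $h=\#\Pic(A)$ such modules. They are conjugate over $K$, and their coefficients are integers of the Hilbert class field $H$ of $A$. These coefficients are therefore analogues of singular moduli, and one asks for their norms and traces.

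The first case is that of an elliptic curve with Weierstrass coordinates $x,y$, where
\begin{equation}\label{eq:rhox}
 \rho_x=x+\gamma\tau+\tau^2 .
\end{equation}
The element $\gamma^{q+1}$ is the $j$-invariant of a rank-two module with complex multiplication. Norms of such invariants were studied by Dorman \cite{Dor91}. Hayes \cite{Hay91} computed $\gamma$ for all elliptic curves with $q\leqslant3$, and Dummit and Hayes \cite{DH94}, who denote it by $a$, did so for $4\leqslant q\leqslant13$. They proved that
\begin{equation}\label{eq:DHdegree}
 \deg\Nm_{H/K}\gamma=q(h-1+q).
\end{equation}
They also described a conjectural property of $\Tr_{H/K}\gamma$ in even characteristic, which holds in all their examples. We know of no earlier formula for this trace.

Our aim is to compute it (Theorem~\ref{thm:C}). The answer comes from a trace formula valid in every genus (Theorem~\ref{thm:B}), which in turn rests on a local statement about each conjugate (Theorem~\ref{thm:A}).

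\subsection{The shtuka series at infinity}

For $a\in A$, let $a(T)\in\Fq((T))$ be the expansion of $a$ with $t$ replaced by a new variable $T$. For a series $F$ in $T$, let $F^{(i)}$ be the series obtained by raising each coefficient to the power $q^i$. Every sign-normalized $\rho$ has a unique \emph{shtuka series} $F_\rho\in T^{-1}+H[[T]]$ such that
\begin{equation}\label{eq:shtuka}
 a(T)=\sum_{i=0}^{\deg a}\rho_{a,i}\,F_\rho F_\rho^{(1)}\cdots F_\rho^{(i-1)}
 \qquad(0\neq a\in A).
\end{equation}
This series is the expansion at $\infty$ of Thakur's shtuka function \cite{Tha93}. We construct it directly in Proposition~\ref{prop:shtuka}. Define its \emph{logarithmic coefficients} $m_r(\rho)$ by
\begin{equation}\label{eq:mr}
 -T\,\frac{(TF_\rho)'}{TF_\rho}=\sum_{r\geqslant1}m_r(\rho)\,T^r ,
\end{equation}
where the prime denotes $d/dT$. If $a=\theta^d+\alpha_1\theta^{d-1}+\cdots$ with $d\geqslant1$, the coefficient of $T^{1-d}$ in \eqref{eq:shtuka} gives
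\begin{equation}\label{eq:subleading}
 \rho_{a,d-1}=\alpha_1+\sum_{i=0}^{d-1}m_1(\rho)^{q^i}.
\end{equation}

For a nonzero fractional ideal $I$, let $\rho^I$ be the sign-normalized module whose lattice is homothetic to $I$. Let $\delta(I)$ be the least degree of an integral ideal in the class of $I$. By the Riemann--Roch theorem, $0\leqslant\delta(I)\leqslant g$. Let $\dd$ be the fractional ideal given by the part of a canonical divisor away from $\infty$. The \emph{index} of $I$ is
\[
 k(I)=g-\delta(\dd I).
\]

\begin{lettertheorem}[Polar parts]\label{thm:A}
Let $k=k(I)$. Then
\[
 F_{\rho^I}=\bigl(T^{-1}-\theta^{q^k}\bigr)\Bigl(1+\sum_{r\geqslant1}v_rT^r\Bigr)
 \qquad\text{with }v_1,\dots,v_{q-1}\in t\OO .
\]
In particular,
\begin{equation}\label{eq:polar}
 m_r(\rho^I)=\theta^{rq^k}+O(t)\qquad(1\leqslant r\leqslant q-1).
\end{equation}
\end{lettertheorem}

For the Carlitz module one has $F_\rho=T^{-1}-\theta$. Thus, to this precision, every shtuka series is a Frobenius twist of the Carlitz one. No hypothesis is made on the Weierstrass semigroup at $\infty$.

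\subsection{The trace formula}

Let $L(u)=\sum_{j=0}^{2g}L_ju^j$ be the numerator of the zeta function of $X$.

\begin{lettertheorem}[Trace formula]\label{thm:B}
Let $\rho$ be sign-normalized.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $1\leqslant r\leqslant q-1$ there is a unique $\omega_r\in A$ with
\begin{equation}\label{eq:omega}
 \omega_r=\sum_{j=0}^{g}L_j\,\theta^{rq^{g-j}}+O(t),
\end{equation}
and $\Tr_{H/K}m_r(\rho)=\omega_r$.
\item If $a=\theta^d+\alpha_1\theta^{d-1}+\cdots\in A$ with $d\geqslant1$, then
\[
 \Tr_{H/K}\rho_{a,d-1}=h\alpha_1+\omega_1+\omega_1^q+\cdots+\omega_1^{q^{d-1}}.
\]
\item For every such $a$ one has $H=K(\rho_{a,d-1})$ and
\[
 \deg\Nm_{H/K}\rho_{a,d-1}=q^{d-1}\sum_{[I]\in\Pic(A)}q^{\,g-\delta(I)} .
\]
\end{enumerate}
\end{lettertheorem}

The traces in (i) and (ii) can thus be computed from $A$ and $L(u)\bmod p$, without constructing $H$ or $\rho$. For $g=1$ and $d=2$, the degree formula in (iii) is \eqref{eq:DHdegree}.

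\subsection{The elliptic trace}

\begin{lettertheorem}[The Dummit--Hayes trace]\label{thm:C}
Let $X$ be an elliptic curve in Weierstrass form, let $t=x/y$, and define $\gamma$ by \eqref{eq:rhox}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $q$ be even and $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$. Then
\[
 \Tr_{H/K}\gamma=
 \begin{cases}
 (x^q+x)^{q/2}&\text{if }a_1=0,\\[6pt]
 \displaystyle\prod_{\substack{\alpha\in\Fq\\ \Tr_{\Fq/\mathbb F_2}(\alpha/a_1^2)=0}}(x^q+x+\alpha)&\text{if }a_1\neq0.
 \end{cases}
\]
\item Let $q$ be odd and $y^2=f(x)$ with $f$ a monic cubic. Let $G\in\Fq[x]$ be the quotient in the Euclidean division of $f^{(q-1)/2}$ by $x^q$. Then
\[
 \Tr_{H/K}\gamma=yG+(yG)^q .
\]
\end{enumerate}
\end{lettertheorem}

In even characteristic the trace is therefore an additive polynomial in $x$. It splits over $\mathbb F_{q^2}$ and does not depend on $a_2,a_3,a_4,a_6$. Remark~\ref{rem:factor} gives its prime factorization, and Theorem~\ref{thm:hyper} extends both formulas to hyperelliptic curves of every genus with $\infty$ ramified.

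\subsection{Relation to earlier work}

The closest earlier results are the tables of \cite{Hay91,DH94}, the genus-two computations of Dummit \cite{Dum92}, and the degree formula \eqref{eq:DHdegree}. We state Theorem~\ref{thm:C} as an evaluation of the trace itself. We have not matched it against the wording of the conjecture in \cite{DH94} or against the tables there. It is checked against Hayes' class-number-one modules in Example~\ref{ex:hayes}. We do not treat Dorman's conjecture on the norm, which is also discussed in \cite{DH94}, nor points at infinity of degree greater than one.

The ingredients of the proof have the following origins. Approximating a lattice by finite $\Fq$-subspaces goes back to Carlitz \cite{Car35}. For general $A$, such approximations underlie Gekeler's product formula for the period \cite{Gek86}, and related finite-level approximations are used in \cite{CNP23,Fer22}. The series $B_n$ of Section~\ref{sec:approx} is a truncated Baker function, and its expansion in Schur functions follows the Sato theory as presented in \cite{SW85}. Anderson applied that theory to rank-one Drinfeld modules in \cite{And94a} and estimated Schur expansions nonarchimedeanly in \cite{And94b}. Finally, the existence of $\omega_r$ says that $\sum_{j\leqslant g}L_j\Phi^{g-j}$ kills the class of $\theta^r$ in $H^1(X,\OO_X)$, where $\Phi$ is the $q$-power Frobenius. This also follows from Manin's congruence \cite{Man61}, which we do not use.

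To our knowledge, the following are new.
\begin{enumerate}[label=\textup{\arabic*.},leftmargin=2.2em]
\item The full polar part and the constant term of every conjugate of $m_1,\dots,m_{q-1}$ (Theorem~\ref{thm:A}).
\item The identification of their traces with the functions $\omega_r$ (Theorem~\ref{thm:B}).
\item The closed formulas of Theorems~\ref{thm:C} and~\ref{thm:hyper}.
\end{enumerate}

\subsection{Proof strategy and organization}

An element of $A$ is determined by its expansion modulo $t\OO$. It is therefore enough to know every conjugate of $m_r$ modulo $t\OO$.

Section~\ref{sec:prelim} attaches to $I$ a partition with $k(I)$ parts and counts the ideal classes of each index modulo $q$. Section~\ref{sec:approx} obtains $\rho^I$ and its shtuka series as limits built from quotients of Moore determinants. Section~\ref{sec:schur} expands these quotients in Schur functions of $t,t^q,t^{q^2},\dots$. Separating the first $k(I)$ variables from the others proves Theorem~\ref{thm:A}. Section~\ref{sec:traces} sums over the ideal classes and evaluates the result on elliptic and hyperelliptic curves.

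\section{Preliminaries}\label{sec:prelim}

\subsection{Sign-normalized modules}

Let $\Cinf$ be the completion of an algebraic closure of $K_\infty$, with $|z|=q^{\deg z}$ on $K_\infty$. The field $H$ is the maximal unramified abelian extension of $K$ in which $\infty$ splits completely. We regard it as a subfield of $K_\infty$.

Let $W\subset\Cinf$ be a nonzero scalar multiple of a nonzero fractional ideal. Its exponential $e_W(z)=z\prod_{0\neq w\in W}(1-z/w)$ defines a rank-one Drinfeld module $\varphi^W$ by
\begin{equation}\label{eq:functional}
 e_W(az)=\sum_{i=0}^{\deg a}\varphi^W_{a,i}\,e_W(z)^{q^i},\qquad \varphi^W_{a,\deg a}\neq0 .
\end{equation}
We use the following result of Hayes; see \cite[\S\S13--15]{Hay92} or \cite[Chapter~7]{Gos96}.

\begin{theorem}[Hayes]\label{thm:hayes}
The modules $\varphi^I$, for $[I]\in\Pic(A)$, represent the isomorphism classes of rank-one Drinfeld $A$-modules over $\Cinf$, each class once. Since $\infty$ is rational, each class contains exactly one sign-normalized module $\rho^I$. The coefficients of $\rho^I$ lie in the integral closure $\OO_H$ of $A$ in $H$, and $\Gal(H/K)$ permutes the $h$ modules $\rho^I$ simply transitively.
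\end{theorem}

\subsection{The partition of an ideal}

We number the parts of a partition from zero, so that $\lambda=(\lambda_0\geqslant\lambda_1\geqslant\cdots)$. Its \emph{length} is the number of nonzero parts.

\begin{lemma}\label{lem:basis}
Let $I$ be a nonzero fractional ideal, $k=k(I)$, and $W=t^{g+\deg I}I$. Then $W$ has an $\Fq$-basis of monic elements $\eta_0,\eta_1,\dots$ of degrees $d_0<d_1<\cdots$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item the integers $\lambda_j=j-d_j$ form a partition $\lambda$ of length $k$;
\item $\deg(\eta_j-\theta^j)\leqslant k-1$ for $j\geqslant k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the divisor of $I$ and put $C_j=(j+g+\deg D)\infty-D$. The elements of $W$ of degree at most $j$ form a space $W_{\leqslant j}\simeq H^0(X,\OO_X(C_j))$, and
\[
 \dim W_{\leqslant j}=j+1+h^1(C_j).
\]
These spaces vanish for $j<-g$, and their dimension grows by at most one at each step. Hence $W$ has a monic basis with strictly increasing degrees $d_j$, and $d_j\leqslant j$. It follows that $\lambda_j$ is nonnegative and nonincreasing.

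For $j\geqslant0$, we have $\lambda_j>0$ exactly when $\dim W_{\leqslant j-1}\geqslant j+1$, that is, when $h^1(C_{j-1})>0$. By Serre duality this means that $K_X-C_{j-1}$ is equivalent to an effective divisor, where $K_X$ is a canonical divisor. The divisor $K_X-C_{j-1}$ has degree $g-1-j$, and its part away from $\infty$ is in the class of $\dd I$. So the condition is $\delta(\dd I)\leqslant g-1-j$, that is, $j<k$. This proves (i).

To obtain (ii), subtract from $\eta_j$ a suitable combination of $\eta_k,\dots,\eta_{j-1}$.
\end{proof}

\begin{lemma}\label{lem:count}
In $\mathbb Z[u]$ one has
\[
 \sum_{[I]\in\Pic(A)}u^{\delta(I)}\equiv L(u)\pmod q .
\]
\end{lemma}

\begin{proof}
Fix a class $[I]$ with divisor $D$ and put $h_j=h^0\bigl(D+(j-\deg D)\infty\bigr)$. The integral ideals of degree $j$ in $[I]$ correspond to the effective divisors equivalent to $D+(j-\deg D)\infty$ that do not contain $\infty$. There are $(q^{h_j}-q^{h_{j-1}})/(q-1)$ of them.

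Since $h_j-h_{j-1}\in\{0,1\}$, this number is $0$ or $q^{h_{j-1}}$. It equals $1$ for $j=\delta(I)$ and is divisible by $q$ for every other $j$. Summing over the classes shows that the left side is congruent to
\[
 \sum_{0\neq J\subset A}u^{\deg J}=\frac{L(u)}{1-qu},
\]
which is congruent to $L(u)$.
\end{proof}

\subsection{Moore determinants}

Put $\Delta(z_0,\dots,z_n)=\det\bigl(z_j^{q^i}\bigr)_{0\leqslant i,j\leqslant n}$. This function is continuous, alternating and $\Fq$-multilinear.

\begin{lemma}\label{lem:moore}
Let $z_0,\dots,z_n\in K_\infty$, and let $e_0\leqslant\cdots\leqslant e_n$ be integers with $\deg z_j\leqslant e_j$. Then $\deg\Delta(z_0,\dots,z_n)\leqslant\sum_jq^je_j$. If the $e_j$ are distinct and each $z_j$ is monic of degree $e_j$, then $\Delta(z_0,\dots,z_n)$ is monic of degree $\sum_jq^je_j$.
\end{lemma}

\begin{proof}
The term indexed by a permutation $\sigma$ has degree at most $\sum_jq^{\sigma(j)}e_j$. By the rearrangement inequality this sum is largest for the identity. If the $e_j$ are distinct, it is strictly smaller for every other $\sigma$.
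\end{proof}

\section{Finite approximants}\label{sec:approx}

In this section and the next we fix $I$ and keep the notation of Lemma~\ref{lem:basis}. Let $W_n$ be the span of $\eta_0,\dots,\eta_{n-1}$. For $n\geqslant k$ it equals $W_{\leqslant n-1}$.

\subsection{The finite-level identity}

\begin{definition}
For $n\geqslant0$ put
\[
 E_n(z)=\frac{\Delta(\eta_0,\dots,\eta_{n-1},z)}{\Delta(\eta_0,\dots,\eta_{n-1},\eta_n)},
 \qquad
 B_n(T)=\sum_{j\geqslant0}E_n(\eta_{n+j})\,T^j ,
\]
and for $n\geqslant1$ put $F_n=T^{-1}B_{n-1}^{(1)}/B_n$.
\end{definition}

The polynomial $E_n$ is $\Fq$-linear of degree $q^n$, has kernel $W_n$, and satisfies $E_n(\eta_n)=1$. In particular $B_n(0)=1$.

\begin{lemma}\label{lem:finite}
Let $a\in A$ be monic of degree $d\geqslant1$, and let $n\geqslant k+d$. There are unique $c_{n,i}(a)\in K_\infty$ with
\begin{equation}\label{eq:finiteE}
 E_n(az)=\sum_{i=0}^dc_{n,i}(a)\,E_{n-i}(z)^{q^i}.
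\end{equation}
They satisfy $c_{n,d}(a)=1$ and
\begin{equation}\label{eq:finiteF}
 a(T)=\sum_{i=0}^dc_{n,i}(a)\,F_nF_{n-1}^{(1)}\cdots F_{n-i+1}^{(i-1)}.
\end{equation}
\end{lemma}

\begin{proof}
The $\Fq$-linear polynomials of degree at most $q^n$ that vanish on $W_{n-d}$ form a $K_\infty$-space of dimension $d+1$. This space contains the polynomials $E_{n-i}^{q^i}$ for $0\leqslant i\leqslant d$. They form a basis, because $E_{n-i}^{q^i}$ vanishes to order exactly $q^i$ at $0$. The space also contains $E_n(az)$, since $aW_{n-d}\subset W_n$. This gives \eqref{eq:finiteE}.

Write $a=\sum_{r\geqslant0}\alpha_r\theta^{d-r}$. By Lemma~\ref{lem:basis}(ii) and the inequality $d+k-1\leqslant n-1$, the element
\[
 a\eta_{n-d+j}-\sum_{r=0}^j\alpha_r\eta_{n+j-r}
\]
of $W$ has degree at most $n-1$ for every $j\geqslant0$. It is therefore killed by $E_n$. Now evaluate \eqref{eq:finiteE} at $z=\eta_{n-d+j}$, multiply by $T^{j-d}$, and sum over $j\geqslant0$. The result is
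\[
 a(T)B_n=\sum_{i=0}^dc_{n,i}(a)\,T^{-i}B_{n-i}^{(i)}.
\]
Dividing by $B_n$ gives \eqref{eq:finiteF}. The coefficient of $T^{-d}$ gives $c_{n,d}(a)=1$.
\end{proof}

\subsection{Passage to the limit}

By the Riemann--Roch theorem we may fix monic elements $a_0,b_0\in A$ of consecutive degrees $N\geqslant1$ and $N+1$.

\begin{proposition}\label{prop:limit}
For monic $a\in A$ of degree $d\geqslant1$ and $0\leqslant i\leqslant d$, one has $c_{n,i}(a)\to\rho^I_{a,i}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Put $\widehat E_n(z)=z\prod_{0\neq w\in W_n}(1-z/w)$ and $D_n=\widehat E_n(\eta_n)$, so that $E_n=\widehat E_n/D_n$. Then \eqref{eq:finiteE} reads
\[
 \widehat E_n(az)=\sum_{i=0}^d\widehat c_{n,i}(a)\,\widehat E_{n-i}(z)^{q^i},
 \qquad
 \widehat c_{n,i}(a)=c_{n,i}(a)\,\frac{D_n}{D_{n-i}^{q^i}} .
\]
The coefficients of $z,z^q,\dots,z^{q^d}$ give a unitriangular linear system for the $\widehat c_{n,i}(a)$. Each coefficient of $\widehat E_n$ tends to the corresponding coefficient of $e_W$, and the limiting system is the one given by \eqref{eq:functional}. Hence $\widehat c_{n,i}(a)\to\varphi^W_{a,i}$.

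Since $c_{n,N}(a_0)=c_{n,N+1}(b_0)=1$, we have
\[
 \frac{D_n}{D_{n-1}^q}=\frac{\widehat c_{n,N+1}(b_0)}{\widehat c_{n-1,N}(a_0)^q}
 \longrightarrow\frac{\varphi^W_{b_0,N+1}}{(\varphi^W_{a_0,N})^q}\neq0 .
\]
Write this limit as $\pi^{q-1}$ with $\pi\in\Cinf^\times$. By telescoping, $D_n/D_{n-i}^{q^i}\to\pi^{q^i-1}$. Therefore $c_{n,i}(a)\to\pi^{1-q^i}\varphi^W_{a,i}$.

These limits are the coefficients of the module $\pi\varphi^W\pi^{-1}$. That module is isomorphic to $\varphi^I$, and it is sign-normalized because $c_{n,d}(a)=1$. By Theorem~\ref{thm:hayes} it is $\rho^I$.
\end{proof}

\begin{proposition}\label{prop:shtuka}
Let $\rho=\rho^I$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The series $F_n$ converge coefficientwise. Their limit $F_\rho$ is the unique solution of \eqref{eq:shtuka} in $T^{-1}+\Cinf[[T]]$.
\item The coefficients of $F_\rho$ and the elements $m_r(\rho)$ lie in $\OO_H$. Moreover $\sigma(m_r(\rho))=m_r(\sigma\rho)$ for $\sigma\in\Gal(H/K)$.
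\end{enumerate}
\end{proposition}

\begin{proof}
Write $TF_n=1+\sum_{r\geqslant1}f_{n,r}T^r$ and put
\[
 S_{n,r}(d)=\sum_{s=0}^{d-1}f_{n-s,r}^{q^s}.
\]
Consider the coefficient of $T^{r-d}$ in \eqref{eq:finiteF}. Coefficients $f_{\bullet,r}$ of order $r$ occur only in the term $i=d$, where they contribute $S_{n,r}(d)$. Hence $S_{n,r}(d)$ is a polynomial in the $c_{n,i}(a)$ and the $f_{n-s,r'}$ with $s<d$ and $r'<r$. This polynomial has coefficients in $\Fq$ and depends only on $a$ and $r$. Apply this to $a_0$ and $b_0$, and use
\begin{equation}\label{eq:recursion}
 f_{n,r}=S_{n,r}(N+1)-S_{n-1,r}(N)^q .
\end{equation}
By Proposition~\ref{prop:limit} and induction on $r$, each sequence $(f_{n,r})_n$ converges. Letting $n\to\infty$ in \eqref{eq:finiteF} gives \eqref{eq:shtuka} for monic $a$, and hence for all nonzero $a$.

The same computation applies to any solution of \eqref{eq:shtuka} in $T^{-1}+\Cinf[[T]]$, viewed as a constant sequence. It expresses each coefficient of the solution as a polynomial over $\Fq$ in the coefficients of $\rho_{a_0}$ and $\rho_{b_0}$, and this polynomial is the same for all $\rho$. Uniqueness follows. By \eqref{eq:mr}, each $m_r(\rho)$ is also such a polynomial, which proves (ii).
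\end{proof}

\section{The Schur expansion at infinity}\label{sec:schur}

Put $\theta_i=\theta^{q^i}$ and $x_i=t^{q^i}=1/\theta_i$. For a partition $\kappa$ write $x^\kappa=\prod_jx_j^{\kappa_j}$.

\subsection{Schur polynomials}

We use the Schur polynomials $s_\kappa$ and the skew Schur polynomials $s_{\mu/\nu}$ of \cite[Chapter~I, \S\S3 and~5]{Mac95}. The polynomial $s_{\mu/\nu}$ has integer coefficients and is homogeneous of degree $|\mu|-|\nu|$. If $\kappa$ has length greater than $n+1$, then $s_\kappa(x_0,\dots,x_n)=0$. Otherwise the bialternant formula and Lemma~\ref{lem:moore} give
\begin{equation}\label{eq:bialternant}
 s_\kappa(x_0,\dots,x_n)=\frac{\Delta(\theta^{-\kappa_0},\theta^{1-\kappa_1},\dots,\theta^{n-\kappa_n})}{\Delta(1,\theta,\dots,\theta^n)},
 \qquad
 |s_\kappa(x_0,\dots,x_n)|=|x^\kappa| .
\end{equation}

For a finite list of variables $\mathbf x$ define
\[
 G_\mu(\mathbf x;T)=\sum_{\kappa}(-T)^{|\mu|-|\kappa|}s_\kappa(\mathbf x),
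\]
where $\kappa$ runs over the partitions with $\mu_j-\kappa_j\in\{0,1\}$ for all $j$. By Pieri's rule, $G_\mu=\sum_r(-T)^rs_{\mu/(1^r)}$. The branching rule $s_{\mu/\kappa}(\mathbf x',\mathbf x'')=\sum_\nu s_{\nu/\kappa}(\mathbf x')s_{\mu/\nu}(\mathbf x'')$ then gives
\begin{equation}\label{eq:branching}
 G_\mu(\mathbf x',\mathbf x'';T)=\sum_{\nu\subset\mu}G_\nu(\mathbf x';T)\,s_{\mu/\nu}(\mathbf x'').
\end{equation}

From now on let $\mathbf x'=(x_0,\dots,x_{k-1})$. For a partition $\nu$, put $\bar\nu=(\nu_0,\dots,\nu_{k-1})$ and
\[
 Q_\nu(T)=\frac{G_\nu(\mathbf x';T)}{\prod_{i<k}(1-\theta_iT)}\in K_\infty[[T]] .
\]

\begin{lemma}\label{lem:Q}
Let $\nu$ be a partition of length $\ell$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\ell\geqslant k$, then $Q_\nu$ is either $0$ or $(-T)^{\ell-k}s_{\bar\nu}(\mathbf x')$.
\item If $\ell<k$, then the coefficient of $T^r$ in $Q_\nu$ has absolute value at most $|x^{\bar\nu}|\,|\theta_{k-1}|^r$.
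\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only partitions $\kappa$ of length at most $k$ contribute to $G_\nu(\mathbf x';T)$. If $\nu_k\geqslant2$ there are none, and $Q_\nu=0$. Otherwise
\[
 G_\nu(\mathbf x';T)=(-T)^{\ell-k}G_{\bar\nu}(\mathbf x';T).
\]
This settles the case $k=0$.

For $k\geqslant1$, take the numerator of $s_{\bar\nu}(\mathbf x')$ in \eqref{eq:bialternant} and multiply its $i$-th row by $1-\theta_iT$, for each $i<k$. Expanding by columns gives
\[
 \sum_{\epsilon\in\{0,1\}^k}(-T)^{|\epsilon|}\,
 \Delta\bigl(\theta^{\,j-(\nu_j-\epsilon_j)}:0\leqslant j<k\bigr).
\]
If $\bar\nu-\epsilon$ is not nonincreasing, two adjacent columns coincide and the term vanishes. The entries of $\bar\nu-\epsilon$ are nonnegative, because $\ell\geqslant k$. Hence
\[
 s_{\bar\nu}(\mathbf x')\prod_{i<k}(1-\theta_iT)=G_{\bar\nu}(\mathbf x';T),
\]
which proves (i).

(ii) Here $\nu=\bar\nu$. Lowering a part $\nu_j$ with $j<k$ by one multiplies $|x^\nu|$ by $|\theta_j|\leqslant|\theta_{k-1}|$. By \eqref{eq:bialternant}, the coefficient of $T^r$ in $G_\nu(\mathbf x';T)$ is therefore bounded by $|x^\nu||\theta_{k-1}|^r$. The coefficient of $T^r$ in $\prod_{i<k}(1-\theta_iT)^{-1}$ is bounded by $|\theta_{k-1}|^r$. Multiplying the two series gives (ii).
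\end{proof}

\subsection{The main estimate}

For $n\geqslant k$ put
\[
 U_n(T)=B_n(T)\prod_{i=k}^n(1-\theta_iT).
\]

\begin{proposition}\label{prop:main}
For $n\geqslant k+q$, the coefficients of $1,T,\dots,T^{q-1}$ in $U_n$ lie in $\OO$. Their residues modulo $t$ do not depend on $n$.
\end{proposition}

\begin{proof}
Call a series in $K_\infty[[T]]$ \emph{integral} if its coefficients of $1,T,\dots,T^{q-1}$ lie in $\OO$, and \emph{negligible} if they lie in $t\OO$.

\smallskip
\emph{Step 1: replacing $\eta_{n+j}$ by $\theta^{n+j}$.}
Let $\deg z\leqslant k-1$. Move $z$ to position $k$ in $\Delta(\eta_0,\dots,\eta_{n-1},z)$ and apply Lemma~\ref{lem:moore} with the bounds
\[
 d_0,\dots,d_{k-1},\ k-1,\ k,\dots,n-1 .
\]
Comparison with the degree of $\Delta(\eta_0,\dots,\eta_n)$ gives
\[
 \deg E_n(z)\leqslant-\sum_{i=k}^nq^i .
\]
The product $\prod_{i=k}^n(1-\theta_iT)$ has more than $q-1$ factors. Its coefficients of $1,\dots,T^{q-1}$ therefore have degree less than $\sum_{i=k}^nq^i$. By Lemma~\ref{lem:basis}(ii), $U_n$ differs by a negligible series from
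\[
 \widetilde U_n=\prod_{i=k}^n(1-\theta_iT)\cdot\sum_{j\geqslant0}E_n(\theta^{n+j})T^j .
\]

\smallskip
\emph{Step 2: expansion in monomials.}
Write $\eta_j=\sum_e\eta_{j,e}\theta^e$ with $\eta_{j,e}\in\Fq$. By multilinearity and continuity,
\[
 \Delta(\eta_0,\dots,\eta_{n-1},z)=\sum_{e_0<\cdots<e_{n-1}}\det(\eta_{j,e_i})\;\Delta(\theta^{e_0},\dots,\theta^{e_{n-1}},z).
\]
If $e_j>d_j$ for some $j$, the matrix $(\eta_{j,e_i})$ has a zero block of size $(j+1)\times(n-j)$, so its determinant vanishes. The remaining tuples have the form $e_j=j-\mu_j$, where $\mu\supset\lambda$ is a partition of length at most $n$. Denote the corresponding determinant by $c_\mu\in\Fq$.

For fixed $\mu$, the value $c_\mu$ does not change when $n$ is replaced by $n+1$. Indeed the new exponent is $e_n=n$, and among $\eta_0,\dots,\eta_n$ only $\eta_n$ contains $\theta^n$, with coefficient $1$.

For such a $\mu$, the series $\sum_{j\geqslant0}\Delta(\theta^{e_0},\dots,\theta^{e_{n-1}},\theta^{n+j})T^j$ is a determinant whose last column is $\bigl(\theta_i^n/(1-\theta_iT)\bigr)_i$. Multiply its $i$-th row by $1-\theta_iT$, for $0\leqslant i\leqslant n$, and expand by columns. We obtain
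\[
 \sum_{\epsilon\in\{0,1\}^n}(-T)^{|\epsilon|}\Delta(\theta^{e_0+\epsilon_0},\dots,\theta^{e_{n-1}+\epsilon_{n-1}},\theta^n)
 =\Delta(1,\theta,\dots,\theta^n)\,G_\mu(x_0,\dots,x_n;T).
\]
The equality holds by \eqref{eq:bialternant}, because two adjacent columns coincide unless $\mu-\epsilon$ is a partition.

By Lemma~\ref{lem:moore}, the quotient
\[
 u_n=\frac{x^\lambda\,\Delta(1,\theta,\dots,\theta^n)}{\Delta(\eta_0,\dots,\eta_n)}
\]
lies in $1+t\OO$. With $\mathbf x''=(x_k,\dots,x_n)$, formula \eqref{eq:branching} now gives the coefficientwise convergent expansion
\begin{equation}\label{eq:expansion}
 \widetilde U_n=u_n\sum_{\mu}c_\mu\sum_{\nu\subset\mu}x^{-\lambda}\,Q_\nu(T)\,s_{\mu/\nu}(\mathbf x'').
\end{equation}

\smallskip
\emph{Step 3: the size of each term.}
Fix $\mu\supset\lambda$ and $\nu\subset\mu$, and let $M$ be a monomial of degree $|\mu|-|\nu|$ in $\mathbf x''$. Put $w=|x^{\bar\nu}M/x^\lambda|$. We have $|M|\leqslant\prod_j|x_k|^{\mu_j-\nu_j}$. For $j<k$,
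\[
 |x_j|^{\nu_j-\lambda_j}|x_k|^{\mu_j-\nu_j}=|x_j|^{\mu_j-\lambda_j}\,|x_k/x_j|^{\mu_j-\nu_j}.
\]
Since $\mu_j\geqslant\lambda_j$, it follows that
\begin{equation}\label{eq:w}
 w\leqslant\prod_{j<k}|x_k/x_j|^{\mu_j-\nu_j}\prod_{j\geqslant k}|x_k|^{\mu_j-\nu_j}.
\end{equation}
Every factor on the right is at most $1$. The inequality is strict unless $M$ is a power of $x_k$.

Suppose that $\nu$ has length at least $k$. By Lemma~\ref{lem:Q}(i), all coefficients of $x^{-\lambda}Q_\nu M$ are bounded by $w\leqslant1$.

Suppose that $\nu$ has length less than $k$. Then $\nu_{k-1}=0$, whereas $\mu_{k-1}\geqslant\lambda_{k-1}\geqslant1$. The factor $j=k-1$ in \eqref{eq:w} gives
\[
 w\leqslant|x_k/x_{k-1}|=|\theta_{k-1}|^{-(q-1)} .
\]
By Lemma~\ref{lem:Q}(ii), the coefficient of $T^r$ in $x^{-\lambda}Q_\nu M$ is bounded by $w|\theta_{k-1}|^r$. This is at most $1$ for $r\leqslant q-1$.

Thus every term of \eqref{eq:expansion} is integral, and so are $\widetilde U_n$ and $U_n$.

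\smallskip
\emph{Step 4: independence of $n$.}
The same bounds show that $x^{-\lambda}Q_\nu M$ is negligible if $M$ is not a power of $x_k$, or if $\mu_j>\nu_j$ for some $j\geqslant k$. By Lemma~\ref{lem:Q}(i) it is also negligible if $\nu$ has length at least $k+q$. Hence, up to a negligible series, $U_n$ equals
\[
 \sum_\mu c_\mu\sum_{\nu\subset\mu}x^{-\lambda}Q_\nu(T)\,s_{\mu/\nu}(x_k),
\]
where $\mu$ runs over the partitions containing $\lambda$ of length less than $k+q$. This expression does not involve $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We have $U_{n-1}^{(1)}=B_{n-1}^{(1)}\prod_{i=k+1}^n(1-\theta_iT)$. Therefore
\[
 F_n=(T^{-1}-\theta_k)\,\frac{U_{n-1}^{(1)}}{U_n}.
\]
Let $n>k+q$. By Proposition~\ref{prop:main}, the images of $U_{n-1}$ and $U_n$ modulo $T^q$ lie in $\OO[T]/(T^q)$. They have constant term $1$ and the same reduction in $\Fq[T]/(T^q)$. The twist fixes this reduction. Hence the coefficients of $T,\dots,T^{q-1}$ in $U_{n-1}^{(1)}/U_n$ lie in $t\OO$.

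Since $t\OO$ is closed, Proposition~\ref{prop:shtuka}(i) gives $F_{\rho^I}=(T^{-1}-\theta_k)v$, where $v=1+\sum_{r\geqslant1}v_rT^r$ and $v_1,\dots,v_{q-1}\in t\OO$. Finally,
\[
 \sum_{r\geqslant1}m_r(\rho^I)T^r=\sum_{r\geqslant1}\theta_k^rT^r-\frac{Tv'}{v},
\]
and the coefficients of $T,\dots,T^{q-1}$ in $Tv'/v$ lie in $t\OO$. This proves \eqref{eq:polar}.\qed

\section{Traces from the Hilbert class field}\label{sec:traces}

\subsection{Proof of Theorem~\ref{thm:B}}

(i) By Theorem~\ref{thm:hayes} and Proposition~\ref{prop:shtuka}(ii), the trace of $m_r(\rho)$ lies in $A$ and equals $\sum_{[I]}m_r(\rho^I)$. Multiplication by $\dd$ permutes $\Pic(A)$. Theorem~\ref{thm:A} and Lemma~\ref{lem:count} therefore give
\[
 \Tr_{H/K}m_r(\rho)=\sum_{[I]\in\Pic(A)}\theta^{rq^{g-\delta(I)}}+O(t)=\sum_{j=0}^gL_j\theta^{rq^{g-j}}+O(t).
\]
So $\omega_r$ exists and equals the trace. It is unique because $A\cap t\OO=0$.

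(ii) Take traces in \eqref{eq:subleading}. The trace commutes with $q$-th powers.

(iii) By \eqref{eq:subleading} and \eqref{eq:polar}, the element $\rho^I_{a,d-1}$ has degree $q^{k(I)+d-1}$. Summing over the classes gives the degree of the norm.

Exactly one class has $k(I)=g$, namely that of $\dd^{-1}$. The corresponding conjugate has larger degree than the other $h-1$, so its stabilizer in $\Gal(H/K)$ is trivial. Hence it generates $H$, and so do its conjugates.\qed

\subsection{Hyperelliptic curves}

Let $g\geqslant1$, and suppose that $A=\Fq[x,y]$ is given by a nonsingular equation
\[
 y^2+b(x)y=f(x),\qquad f\text{ monic of degree }2g+1,\qquad\deg_xb\leqslant g .
\]
For odd $q$ we take $b=0$. Put $\theta=y/x^g$ and $t=1/\theta$. Let $\beta$ be the coefficient of $x^g$ in $b$, and let $\beta'$ be the coefficient of $x^{2g}$ in $f$. Dividing the equation by $x^{2g}$ gives
\begin{equation}\label{eq:xexp}
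 \theta^2+\beta\theta=x+\beta'+O(t).
\end{equation}
Thus $x$ and $y$ are monic, and $x=\theta^2+\beta\theta+\cdots$. Define $\gamma=\rho_{x,1}$ as in \eqref{eq:rhox}.

For $q=2^e$ and $j\geqslant0$, define the additive polynomial
\[
 P_j(z)=\sum_{i=0}^{ej-1}\beta^{\,q^j-2^{i+1}}z^{2^i},
\]
with the convention $0^0=1$.

\begin{theorem}\label{thm:hyper}
Keep this notation.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $q$ is even, then
\[
 \Tr_{H/K}\gamma=\sum_{j=0}^{g-1}L_j\,P_{g-j}(x^q+x).
\]
\item If $q$ is odd, then $\Tr_{H/K}\gamma=yG+(yG)^q$, where $G\in\Fq[x]$ is the polynomial part of
\[
 R(x)=\sum_{j=0}^gL_j\,\frac{f^{(q^{g-j}-1)/2}}{x^{gq^{g-j}}}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:B}(ii),
\begin{equation}\label{eq:trgamma}
 \Tr_{H/K}\gamma=h\beta+\omega_1+\omega_1^q .
\end{equation}
Every element of $A$ of degree at most $2g$ lies in $\Fq[x]$. If it is nonzero, its degree is even and nonnegative.

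(i) By telescoping, $P_j(\theta^2+\beta\theta)=\theta^{q^j}+\beta^{q^j-1}\theta$ for all $j\geqslant0$. Together with \eqref{eq:omega} and \eqref{eq:xexp}, this gives
\[
 \omega_1-\sum_{j=0}^{g-1}L_jP_{g-j}(x+\beta')=c\,\theta+O(t),
 \qquad c=\sum_{j=0}^gL_j\beta^{q^{g-j}-1}.
\]
The left side lies in $A$, which has no element of degree one. Hence $c=0$, and the left side vanishes.

If $\beta\neq0$, then $c$ is the image of $\sum_{j\leqslant g}L_j$ in $\Fq$. By Lemma~\ref{lem:count} this is the image of $h$. So $h\beta=0$ in all cases.

The polynomials $P_j$ are additive and have coefficients in $\Fq$. Therefore
\[
 P_j(x+\beta')+P_j(x+\beta')^q=P_j(x^q+x).
\]
Substituting in \eqref{eq:trgamma} proves (i).

(ii) Here $\beta=0$, and $\omega_1=yR(x)+O(t)$ by \eqref{eq:omega}. The element $z=\omega_1-yG$ of $A$ therefore satisfies
\[
 z=y(R-G)+O(t).
\]
The term $y(R-G)$ is zero or has odd degree at most $2g-1$. If $z\neq0$, then $\deg z$ is either negative, or odd and at most $2g-1$. Neither is possible, so $\omega_1=yG$. Now apply \eqref{eq:trgamma}.
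\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Take $g=1$ in Theorem~\ref{thm:hyper}, and recall that $L_0=1$.

For odd $q$ we have $R=f^{(q-1)/2}/x^q+L_1/x$. Its polynomial part is the polynomial $G$ of Theorem~\ref{thm:C}(ii).

For $q=2^e$ we have $\beta=a_1$ and $\Tr_{H/K}\gamma=P_1(x^q+x)$. If $a_1=0$, then $P_1(z)=z^{q/2}$. If $a_1\neq0$, then
\[
 P_1(z)=a_1^q\sum_{i=0}^{e-1}(z/a_1^2)^{2^i}.
\]
This polynomial is monic of degree $q/2$. It vanishes at the $q/2$ elements $\alpha\in\Fq$ with $\Tr_{\Fq/\mathbb F_2}(\alpha/a_1^2)=0$, so it is the product of the corresponding factors $z+\alpha$.\qed

\begin{remark}\label{rem:factor}
Let $q$ be even and $\alpha\in\Fq^\times$. The roots of $x^q+x+\alpha$ are the elements of $\mathbb F_{q^2}$ whose trace to $\Fq$ is $\alpha$. So this polynomial is the product of the $q/2$ irreducible quadratics $x^2+\alpha x+\alpha'$.

In the ordinary case $a_1\neq0$, the trace is therefore squarefree. Its prime factors are all the monic linear polynomials, together with the irreducible quadratics $x^2+\alpha x+\alpha'$ for which $\Tr_{\Fq/\mathbb F_2}(\alpha/a_1^2)=0$. In the supersingular case $a_1=0$, only the linear polynomials occur, each with exponent $q/2$.
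\end{remark}

\subsection{Examples}

\begin{example}\label{ex:hayes}
If $h=1$, the trace is $\gamma$ itself, and $L(u)\equiv1\pmod q$ by Lemma~\ref{lem:count}. Theorem~\ref{thm:hyper} then gives the following values, which are those found by Hayes \cite{Hay79}.
\[
\begin{array}{c|l|l}
 q&\text{curve}&\gamma\\ \hline
 2&y^2+y=x^3+x+1&x^2+x\\
 3&y^2=x^3-x-1&y(x^3-x)\\
 4&y^2+y=x^3+\zeta,\quad\zeta^2+\zeta+1=0&x^8+x^2\\
 2&y^2+y=x^5+x^3+1&x^4+x^2
\end{array}
\]
\end{example}

\begin{example}
The second curve also illustrates Theorem~\ref{thm:A} for $r=2$. Here $k=1$ and $x(T)\in T^{-2}+T^2\mathbb F_3[[T]]$. Solving \eqref{eq:shtuka} for $a=x$ gives
\[
 TF_\rho=1-yT+(x+1)T^2+\cdots .
\]
Hence $m_1=y$ and $m_2=y^2-2(x+1)=x^3$. On the other hand,
\[
 \theta^3=y(1-x^{-2}-x^{-3})=y+O(t),\qquad
 \theta^6=(x-x^{-1}-x^{-2})^3=x^3+O(t),
\]
in agreement with \eqref{eq:polar}.
\end{example}

\end{document}
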